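# The weight of the k-th minimum spanning tree is 2k − 1 + Θ(k^{-3/2}(2/e)^k)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Remove minimum spanning trees one after another from the randomly weighted complete graph. Janson and Sorkin showed that the weight of the $k$-th tree converges to a constant $\gamma_k$ with $|\gamma_k-2k|<2\sqrt k$, and conjectured that $\gamma_k=2k-1+o(1)$. We prove this conjecture and find the exact order of the error. We also show that the first $k$ trees have total limiting weight less than $k^2+\frac12$, and prove the conjectured convergence of the giant-component profiles and thresholds.

## 1. Introduction

Give the edges of $K_n$ independent $U(0,1)$ or $\mathrm{Exp}(1)$ weights. Let $T_1$ be the minimum spanning tree, and let $T_k$ be the minimum spanning tree after the edges of $T_1,\dots,T_{k-1}$ are deleted.

### Previous results

Frieze [2] proved that $w(T_1)\to\zeta(3)$ in probability as $n\to\infty$. Janson and Sorkin [4] proved that $w(T_k)\to\gamma_k$ in probability for each fixed $k$. Writing $\Gamma_k=\gamma_1+\dots+\gamma_k$, they showed that
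$$2k-2\sqrt k<\gamma_k<2k+2\sqrt k,\qquad k^2\le\Gamma_k\le k^2+k .$$
To my knowledge these are the best bounds known for general $k$.

They also studied the forest formed by the edges of $T_k$ of weight at most $t/n$. The fraction of vertices in its largest component converges to a function $\rho_k(t)$, which is positive exactly when $t$ exceeds a threshold $\sigma_k$. They showed that $\sigma_k\ge\sigma_{k-1}+1$, with $\sigma_1=1$.

A different problem is to minimise the total weight of $k$ edge-disjoint spanning trees jointly. Its limit $\mu_k$ satisfies $k^2\le\mu_k\le\Gamma_k$, and was determined by Frieze and Johansson [3] for $k=2$ and by Shabanov and Zvonkov [5] for larger $k$. These results give no upper bound on $\Gamma_k$.

### New results

Let $a=0.7968\ldots$ be the positive root of $a=1-e^{-2a}$.

**Theorem 1.**

(a) For every $k\ge1$,
$$2k-1<\gamma_k<2k-\tfrac12,\qquad k^2<\Gamma_k<k^2+\frac5{16a^2}<k^2+\tfrac12 .$$

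(b) There are constants $c,C>0$ such that, for every $k\ge1$,
$$c\,k^{-3/2}(2/e)^k\le\gamma_k-(2k-1)\le C\,k^{-3/2}(2/e)^k .$$

**Theorem 2.** There is a continuous distribution function $\rho_\infty:\mathbb R\to[0,1)$ such that $\rho_k(2k+x)\to\rho_\infty(x)$ uniformly in $x$. The sequence $\sigma_k-2k$ is nonincreasing and converges to
$$\sigma_\infty:=\inf\{x:\rho_\infty(x)>0\}\in\Big[-\frac3{2a},\,-1\Big].$$

These theorems prove Conjectures 1.4, 1.5, 1.6, 3.5 and 10.1 of [4], and the bound $\Gamma_k<k^2+1$ left open in its Section 3.3. All numbering refers to the arXiv version. The remaining numbered conjecture, 11.1, concerns an auxiliary differential equation and is proved in Section 8. Theorem 1(b) goes beyond what was conjectured.

### Method

We give a variational formula for the map $\rho_{k-1}\mapsto\rho_k$. It shows that the centred laws with distribution functions $\rho_k^2$ increase in convex order, and an explicit barrier bounds them. The formula also gives a linear inequality for differences of profiles, from which the rate follows by comparison with a killed random walk.

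Several ingredients are classical. Monotone convergence from a step function to a travelling wave is in the spirit of Kolmogorov, Petrovsky and Piskunov. The uniqueness argument in Lemma 3 follows Bollobás, Janson and Riordan [1]. The first part of Lemma 4 is the Hardy–Littlewood–Pólya majorisation argument; a discrete majorisation also appears in [4, Section 3]. The last step of Section 7 is the "one big jump" argument of renewal theory.

Throughout, $c$ and $C$ denote positive constants, independent of $k$, that may change from line to line.

## 2. The Janson–Sorkin recursion

Let $\mathcal F$ be the set of distribution functions on $\mathbb R$ that vanish on some left half-line. For $F\in\mathcal F$ and $t\in\mathbb R$, let $f_t:\mathbb R\to[0,1]$ be the largest solution of
$$f(x)=1-\exp\Big(-\int (t-\max(x,y))_+\,f(y)\,dF(y)\Big).$$
It is the decreasing limit of the iterates started from $f\equiv1$, so it is nondecreasing in $t$. Put
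$$\Psi F(t)=\int f_t\,dF,\qquad H_t(s)=\int_{(-\infty,s]}f_t\,dF .$$
The map $\Psi$ commutes with translations. Since
$$(t-\max(x,y))_+=\int_{-\infty}^t\mathbf 1\{x\le s\}\mathbf 1\{y\le s\}\,ds,\tag{1}$$
we have
$$1-f_t(x)=\exp\Big(-\int_x^tH_t(s)\,ds\Big)\quad(x\le t),\qquad f_t(x)=0\quad(x\ge t).\tag{2}$$
Thus $f_t$ is continuous and nonincreasing, and $\Psi F(t)<1$. Also $H_t(s)\le\min(F(s),\Psi F(t))$, and $H_t(s)=\Psi F(t)$ for $s\ge t$.

We use the following facts from [4, Theorem 2.1, Section 4.4, Lemma 5.4 and Section 6]. Set $\rho_0=\mathbf 1_{[0,\infty)}$, and extend each $\rho_k$ by zero to $t<0$. Then $\rho_k=\Psi\rho_{k-1}$, each $1-\rho_k(t)$ decays exponentially, and
$$\int_0^\infty(1-\rho_k^2)\,dt=2k,\qquad \Gamma_k=\frac12\int_0^\infty t\,(1-\rho_k(t)^2)\,dt.\tag{3}$$
The rest of the paper is analytic.

Define $F_k(x)=\rho_k(x+2k)$, so that $F_{k+1}(x)=\Psi F_k(x+2)$. By (3), the law with distribution function $F_k^2$ has mean zero, and its variance $v_k$ satisfies
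$$\Gamma_k=k^2+\frac{v_k}4,\qquad \gamma_k-(2k-1)=\frac{v_k-v_{k-1}}4.\tag{4}$$

For $F\in\mathcal F$ write
$$E_F(t)=\int_{-\infty}^tF(s)^2\,ds,\qquad \varphi_F(p)=\inf\{s:F(s)\ge p\}.$$
If $X$ has distribution function $F^2$, then $E_F(t)=\mathbb E(t-X)_+$. If moreover $\mathbb EX=0$, then
$$E_F(t)\ge t_+,\qquad E_F(t)-t=\int_t^\infty(1-F^2),\qquad \operatorname{Var}X=2\int_{\mathbb R}(E_F(t)-t_+)\,dt.\tag{5}$$

## 3. A variational formula

Let $\Phi(r)=r+(1-r)\log(1-r)$ on $[0,1]$, so that $\Phi'(r)=-\log(1-r)$. Let $\mathcal D$ be the set of nonincreasing functions $g:(0,1)\to[0,1]$, identified up to null sets. It is compact in $L^1$. Put $I_g(p)=\int_0^pg$ and
$$J_F(t,g)=\int_{-\infty}^tI_g(F(s))^2\,ds-2\int_0^1\Phi(g(p))\,dp .$$
For $G\in[0,1]$ put $\chi_G(q)=q-(\sqrt q-G)_+^2$.

**Lemma 3.** Let $F\in\mathcal F$. Then $\Psi F$ is a continuous member of $\mathcal F$, and
$$E_{\Psi F}(t)=\max_{g\in\mathcal D}J_F(t,g).\tag{6}$$
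The unique maximiser is $g_t=f_t\circ\varphi_F$. Moreover, with $G=\Psi F(t)$,
$$E_{\Psi F}(t)\le\int_{-\infty}^t\chi_G(F(s)^2)\,ds-2G.\tag{7}$$

*Proof.* Write $\varphi=\varphi_F$. Let $\mathsf T$ be the operator on $L^2(0,1)$ with the bounded kernel $(t-\max(\varphi(p),\varphi(p')))_+$. By (1),
$$\langle g,\mathsf Th\rangle=\int_{-\infty}^tI_g(F(s))\,I_h(F(s))\,ds,$$
so $\mathsf T$ is positive semidefinite. The function $g_t$ is the largest solution of $g=1-e^{-\mathsf Tg}$, and $I_{g_t}\circ F=H_t$.

By compactness, $J_F(t,\cdot)$ has a maximiser $g$. Let $\tilde g=1-e^{-\mathsf Tg}$, which lies in $\mathcal D$. Positive semidefiniteness gives
$$J_F(t,\tilde g)-J_F(t,g)\ge2\int_0^1\big[(\tilde g-g)\,\mathsf Tg-\Phi(\tilde g)+\Phi(g)\big].$$
For each $p$, the number $\tilde g(p)$ is the unique maximiser of $r\mapsto r\,\mathsf Tg(p)-\Phi(r)$. Hence $g=\tilde g$, that is, $\mathsf Tg=\Phi'(g)$.

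If $g\ne0$, then $0<g\le g_t$ on $\{\varphi<t\}$, and both functions vanish elsewhere. By symmetry of $\mathsf T$,
$$0=\int_{\{\varphi<t\}}g\,g_t\Big(\frac{\Phi'(g_t)}{g_t}-\frac{\Phi'(g)}g\Big).$$
Since $\Phi'(r)/r$ is strictly increasing, $g=g_t$. So every maximiser is $0$ or $g_t$. If $g_t\ne0$, then
$$J_F(t,g_t)=\int\big(g_t\Phi'(g_t)-2\Phi(g_t)\big)>0=J_F(t,0),$$
because $\Phi'$ is strictly convex and $\Phi'(0)=0$. Thus $g_t$ is the unique maximiser in all cases.

Since $J_F$ is jointly continuous, uniqueness and compactness imply that $t\mapsto g_t$ is continuous in $L^1$. So $\Psi F(t)=\int g_t$ is continuous. Let $m(t)$ be the maximum in (6). For $t<t'$, testing with $g_t$ and $g_{t'}$ gives
$$(t'-t)\,\Psi F(t)^2\le m(t')-m(t)\le(t'-t)\,\Psi F(t')^2.$$
Both $m$ and $\Psi F$ vanish far to the left, so (6) follows. Testing with $g\equiv1$ gives $E_{\Psi F}\ge E_F-2$. Hence the nondecreasing function $\Psi F$ tends to $1$.

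Finally,
$$\int\Phi(g_t)=G-\langle1-g_t,\mathsf Tg_t\rangle=G-\int_{-\infty}^t(F-H_t)H_t\,ds .$$
Therefore
$$E_{\Psi F}(t)=\int_{-\infty}^t\big[F^2-(F-H_t)^2\big]\,ds-2G.$$
Since $F-H_t\ge(F-G)_+$, this gives (7). ∎

**Lemma 4.** Let $F,\tilde F\in\mathcal F$ satisfy $E_F\le E_{\tilde F}$. Let $\chi(q)=\int_0^q\chi'$, where $\chi':[0,1]\to[0,1]$ is nonincreasing. Then
$$\int_{-\infty}^t\chi(F^2)\le\int_{-\infty}^t\chi(\tilde F^2)\quad\text{for all }t.$$
Consequently $E_{\Psi F}\le E_{\Psi\tilde F}$.

*Proof.* By concavity, $\chi(\tilde F^2)-\chi(F^2)\ge\chi'(\tilde F^2)(\tilde F^2-F^2)$. The weight $\chi'(\tilde F(s)^2)\mathbf 1\{s\le t\}$ is nonnegative and nonincreasing in $s$, so it is a mixture of indicators of left half-lines. The integral of $\tilde F^2-F^2$ over each such half-line is nonnegative. This proves the first claim.

For $g\in\mathcal D$, apply it to $\chi(q)=I_g(\sqrt q)^2$. The derivative at $q=p^2$ is $g(p)I_g(p)/p$, which is nonincreasing and lies in $[0,1]$. Thus $J_F(t,g)\le J_{\tilde F}(t,g)$, and (6) gives the second claim. ∎

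Lemma 4 also applies to $\chi_G$, since $\chi_G'(q)=\min(1,G/\sqrt q)$. We shall use the following identity, valid whenever $F(x)=G$:
$$\int_{-\infty}^{x+2}\chi_G(F^2)-2G=E_F(x)+2G\Big(\int_x^{x+2}F-1-G\Big).\tag{8}$$

## 4. Convergence of the profiles

Let $x_*=-3/(2a)$ and
$$F_*(x)=\big(1-e^{-a(x-x_*)}\big)_+ .$$
The maximum of two independent $\mathrm{Exp}(1)$ variables has mean $3/2$ and variance $5/4$. So the law with distribution function $F_*^2$ has mean $0$ and variance $5/(4a^2)$. By the definition of $a$,
$$\int_x^{x+2}F_*=1+F_*(x)\qquad(x\ge x_*).\tag{9}$$
Write $E_k=E_{F_k}$ and $E_*=E_{F_*}$.

**Proposition 5.** We have $E_0\le E_1\le E_2\le\dots\le E_*$.

*Proof.* By (5), $E_0(x)=x_+\le E_1(x)$. Lemma 4 then gives $E_k\le E_{k+1}$ for all $k$.

Likewise $E_0\le E_*$. Suppose $E_k\le E_*$. The function $E_{k+1}-E_*$ is $C^1$ and tends to $0$ at $\pm\infty$. If it is positive somewhere, it has a positive maximum at some $x$. At that point $F_{k+1}(x)=F_*(x)=:G$, and $G>0$ because $E_{k+1}(x)>0$. By (7), Lemma 4, (8) and (9),
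$$E_{k+1}(x)\le\int_{-\infty}^{x+2}\chi_G(F_k^2)-2G\le\int_{-\infty}^{x+2}\chi_G(F_*^2)-2G=E_*(x).$$
This is a contradiction. ∎

**Proof of Theorem 2.** The limit $E_\infty=\lim E_k$ is convex and lies between $x_+$ and $E_*$. Its right derivative is therefore $F_\infty^2$ for some $F_\infty\in\mathcal F$, and this law has mean zero. By convexity, $F_k\to F_\infty$ at every continuity point of $F_\infty$.

All the $F_k$ vanish below $x_*$, so
$$\sup_{g\in\mathcal D}|J_{F_k}(t,g)-J_{F_\infty}(t,g)|\le2\int_{-\infty}^t|F_k-F_\infty|\longrightarrow0 .$$
By (6), $E_\infty(x)=E_{\Psi F_\infty}(x+2)$. Hence
$$F_\infty(x)=\Psi F_\infty(x+2).\tag{10}$$
In particular $F_\infty$ is continuous and less than $1$. Convergence of distribution functions to a continuous distribution function is uniform, so we may take $\rho_\infty=F_\infty$.

Finally, $\{E_k=0\}=(-\infty,\sigma_k-2k]$. These sets decrease to $\{E_\infty=0\}=(-\infty,\sigma_\infty]$, which contains $x_*$. Since $\sigma_1-2=-1$, the proof is complete. ∎

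Let $v_\infty$ be the variance of the law $F_\infty^2$. By (5) and Proposition 5,
$$0=v_0\le v_1\le v_2\le\cdots,\qquad v_k\to v_\infty\le\frac5{4a^2}.$$
With (4), this already proves $\gamma_k=2k-1+o(1)$. Since $5/(16a^2)=0.492\ldots$, it also proves Theorem 1(a), once we know that $v_k$ is strictly increasing. That follows from Theorem 1(b), which we prove in Sections 5–7.

We record a uniform tail bound. For $0\le k\le\infty$ and $x\ge0$,
$$1-F_k(x)^2\le\int_{x-1}^\infty(1-F_k^2)\le E_*(x-1)-(x-1)\le Ce^{-ax}.\tag{11}$$

## 5. Two tools for the rate

### A linear inequality

For $F\in\mathcal F$ put $L_F(p)=\int_0^p2r\,\varphi_F(r)\,dr$. Since $E_F(t)=\int_0^12r\,(t-\varphi_F(r))_+\,dr$,
$$L_F(p)=\sup_t\big(tp^2-E_F(t)\big),\tag{12}$$
and the supremum is attained at $t$ when $p=F(t)$. Write $L_k=L_{F_k}$ for $0\le k\le\infty$. Then $0=L_0\ge L_1\ge\dots\ge L_\infty$, and $L_k(1)=0$. Define
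$$\Delta_{j,k}(x)=(L_k-L_j)(F_j(x))\qquad(1\le j\le\infty,\ 0\le k\le\infty).$$

Let $F=F_j$ with $j\ge1$, and let $f_t,H_t$ be the associated functions. On the open half-line $\{F>0\}$ set
$$h_t=f_tH_t/F .$$
Both $f_t$ and its running average $H_t/F$ are continuous and nonincreasing, with values in $[0,1]$. Also $h_t(s)=0$ for $s\ge t$. So $\nu_{j,t}:=-dh_t$ is a finite positive measure on $\{F>0\}$.

**Lemma 6.** With the convention $\infty+1=\infty$,
$$\Delta_{j+1,k+1}(x)\le\int\Delta_{j,k}\,d\nu_{j,x+2},\tag{13}$$
$$v_k-v_j\ge-2\int_{\mathbb R}\Delta_{j,k}(x)\,dx.\tag{14}$$

*Proof.* Let $\varphi_j,\varphi_k$ be the quantile functions of $F_j,F_k$, and let $D=L_k-L_j$. Put $t=x+2$. Let $g$ maximise $J_{F_j}(t,\cdot)$, and put $I=I_g$ and $G=I(1)=F_{j+1}(x)$. For every $t'$, by (6),
$$E_{\Psi F_k}(t')\ge\int_0^1(t'-\varphi_k)_+\,d(I^2)-2\int\Phi(g)\ge t'G^2-\int_0^1\varphi_k\,d(I^2)-2\int\Phi(g).$$
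If $k=j$ and $t'=t$, both inequalities are equalities, because $g=0$ where $\varphi_j\ge t$. So (12) gives
$$L_{\Psi F_k}(G)-L_{\Psi F_j}(G)\le\int_0^1(\varphi_k-\varphi_j)\,d(I^2).$$
The left side is unchanged when both profiles are translated by $2$, so it equals $\Delta_{j+1,k+1}(x)$.

Since $F_j$ is continuous, $F_j(\varphi_j(p))=p$. Hence $d(I^2)=2p\,h_t(\varphi_j(p))\,dp$. By Fubini's theorem the right side equals
$$\int_0^1\nu_{j,t}\big([\varphi_j(p),\infty)\big)\,dD(p)=\int D(F_j(s))\,\nu_{j,t}(ds).$$
This proves (13).

For (14), use $\varphi_k^2-\varphi_j^2\ge2\varphi_j(\varphi_k-\varphi_j)$ to get
$$v_k-v_j=\int_0^1(\varphi_k^2-\varphi_j^2)\,2p\,dp\ge2\int_0^1\varphi_j\,dD .$$
Now substitute $\varphi_j(p)=x_*+\int_{x_*}^\infty\mathbf 1\{F_j(s)<p\}\,ds$ and use $D(0)=D(1)=0$. Fubini's theorem applies because the variances are finite. ∎

### A killed random walk

Put $\theta=2/e$ and $e_\alpha(z)=e^{-\alpha z}$. For functions on $[0,\infty)$ define
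$$QU(z)=\frac{e^{-z}}{2e}\int_0^{z+2}e^yU(y)\,dy .$$
Then $\theta Q$ is the transition operator of the random walk with steps $2-\mathrm{Exp}(1)$, killed below $0$.

**Lemma 7.** For all $j\ge0$,
$$Q^je_1(z)\ge c\,(j+1)^{-3/2}\qquad(0\le z\le1),\tag{15}$$
$$Q^je_1(z)\le Q^je_{3/4}(z)\le C(j+1)^{-3/2}(1+z)e^{-z/2}\qquad(z\ge0).\tag{16}$$
Moreover,
$$\sum_{j\ge0}Q^je_{3/4}\le Ce_{1/2}.\tag{17}$$

*Proof.* The shifted Abel polynomials $p_j(z)=(z+2)(z+2j+2)^{j-1}/j!$ satisfy $p_0=1$ and $p_j(z)=\int_0^{z+2}p_{j-1}$, as differentiation shows. Hence
$$Q^je_1(z)=(2e)^{-j}e^{-z}p_j(z).$$
Stirling's formula gives $(2e)^{-j}(2j+2)^{j-1}/j!\asymp(j+1)^{-3/2}$. Also $(z+2j+2)^{j-1}\le(2j+2)^{j-1}e^{z/2}$. This proves (15), and the upper bound in (16) for $e_1$.

Direct calculation gives
$$Qe_{1/2}=e_{1/2}-e^{-1}e_1,\qquad Qe_{3/4}=\beta e_{3/4}-2e^{-1}e_1,\qquad \beta:=2e^{-1/2}>1 .$$
The first identity telescopes to $\sum_jQ^je_1\le e\cdot e_{1/2}$. It also shows that $Q^ne_{3/4}\le Q^ne_{1/2}\le e_{1/2}$, so $\beta^{-n}Q^ne_{3/4}\to0$. Iterating the second identity therefore yields
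$$e_{3/4}=e^{-1/2}\sum_{i\ge0}\beta^{-i}Q^ie_1 .$$
Now (16) and (17) follow from the corresponding bounds for $e_1$. ∎

## 6. The lower bound in Theorem 1(b)

For $k\ge1$ let $d_k=-\Delta_{k,k+1}$, a continuous nonnegative function. By (4) and (14),
$$\gamma_{k+1}-(2k+1)\ge\tfrac12\int_{\mathbb R} d_k.\tag{18}$$

**The function $d_1$ is positive at arbitrarily large points.** Otherwise $L_1=L_2$ near $p=1$, so $\rho_2(t+2)=\rho_1(t)$ for all large $t$. Now $1-\rho_1(t)=e^{-t\rho_1(t)}\sim e^{-t}$, which implies $\int e^s\,d\rho_1(s)=\infty$. By (2), $1-f_t(s)\ge e^{-(t-s)}$ for $s\le t$, so
$$e^t(1-\rho_2(t))\ge\int_{-\infty}^te^s\,d\rho_1(s)\longrightarrow\infty .$$
This contradicts $\rho_2(t+2)=\rho_1(t)$.

**A recursion.** Take $F=F_k$. Since $H_t/F$ is nonincreasing, (2) gives, for $0<s<t$,
$$\nu_{k,t}(ds)\ge\frac{H_t}F\,(-df_t)=\frac{H_t^2}F(1-f_t)\,ds\ge H_t(s)^2e^{-(t-s)}\,ds .$$
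Also $H_t(s)\ge H_s(s)=F_{k+1}(s-2)$.

Fix $\varepsilon\in(0,1)$. By (11) and $a>3/4$, we can choose $M\ge2$ such that $d_1(M)>0$ and
$$F_{k+1}(M+y-2)^2\ge1-\varepsilon e^{-3y/4}\qquad(y\ge0,\ k\ge1).$$
Put $u_k(z)=d_k(M+z)$ and $RU=Q\big((1-\varepsilon e_{3/4})U\big)$. Then (13) gives
$$u_{k+1}\ge\theta Ru_k .$$
Since $u_1$ is positive near $0$, we have $u_2\ge c_\varepsilon e_1$ for some $c_\varepsilon>0$. Hence
$$u_{n+2}\ge c_\varepsilon\theta^nR^ne_1\qquad(n\ge0).\tag{19}$$

**Comparison of $R$ with $Q$.** By (16),
$$(Q-R)Q^je_1=\varepsilon Q(e_{3/4}\cdot Q^je_1)\le C\varepsilon(j+1)^{-3/2}Qe_1 .$$
Since $0\le R\le Q$ as kernels, on $[0,1]$ we get
$$(Q^n-R^n)e_1=\sum_{i=0}^{n-1}R^i(Q-R)Q^{n-1-i}e_1\le C\varepsilon\sum_{i=0}^{n-1}(i+2)^{-3/2}(n-i)^{-3/2}\le \frac{C\varepsilon}{(n+1)^{3/2}}.$$
Here $C$ does not depend on $\varepsilon$. For a small enough fixed $\varepsilon$, (15) therefore gives $R^ne_1\ge c(n+1)^{-3/2}$ on $[0,1]$ for all $n\ge0$.

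Together with (18) and (19), this proves the lower bound for $k\ge3$. For the two remaining cases, $\gamma_1=\zeta(3)>1$, and $\gamma_2>3$ by (18). ∎

## 7. The upper bound in Theorem 1(b)

In this section $F=F_\infty$, $\sigma=\sigma_\infty$ and $\nu_t=\nu_{\infty,t}$. For $x\ge\sigma$ put
$$z=z(x)=\int_\sigma^xF,\qquad A=\int_x^{x+2}(1-F),\qquad z^+=z(x+2)=z+2-A .$$
The map $x\mapsto z$ is an increasing bijection from $[\sigma,\infty)$ to $[0,\infty)$. We regard $A$ and $z^+$ as functions of $z$.

### Step 1: the limit profile is steep

For $x>\sigma$, equations (7), (8) and (10) give $\int_x^{x+2}F\ge1+F(x)$. Equivalently,
$$0<A\le1-F(x).$$
In particular $A\le1$ and $z^+\ge1$. By monotonicity of $F$, also $1-F(x+2)\le A/2$. Hence
$$-\frac{dA}{dx}=F(x+2)-F(x)\ge\frac A2,\qquad \frac{dz}{dx}=F(x)\le1-A .$$
So $A$ is strictly decreasing, and
$$0<-\frac{dz}{dA}\le\frac{2(1-A)}A.\tag{20}$$
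Integrating from $z=0$, where $A\le1$, gives $z\le2(A-1-\log A)$. That is,
$$Ae^{1-A}\le e^{-z/2}.\tag{21}$$

### Step 2: a dominating operator

Fix $x>\sigma$, and put $t=x+2$, $f=f_t$, $H=H_t$ and $G=F(x)$. By (10), $H(t)=G$. Let $N=H-fF$ on $[\sigma,t]$, so that $N(\sigma)=0$ and $N(t)=G$.

Since $dH=f\,dF$ and $HN=H^2-F^2h_t$, we have $d(HN)=F^2\,d\nu_t$. Therefore
$$\pi_x(ds):=G^{-2}F(s)^2\,\nu_t(ds)$$
is a probability measure on $(\sigma,t]$, with distribution function $HN/G^2\le N/G$.

By (2), $dN=-F\,df=F(1-f)H\,ds$. In the variable $y=z(s)$ this reads
$$\frac{dN}{dy}=(1-f)H .$$
The right side is nondecreasing, so $N$ is convex in $y$. The right side is also at least $N$, because $H\le F$. Hence $N/G\le e^{y-z^+}$ on $[0,z^+]$. On $[0,1]$, convexity and the vanishing of $N$ at $y=0$ improve this to $N/G\le y\,e^{1-z^+}$.

Define $\omega(y)=ey$ for $0\le y\le1$ and $\omega(y)=e^y$ for $y\ge1$. We have shown that
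$$\pi_x\{s:z(s)\le y\}\le e^{-z^+}\omega(y)\qquad(0\le y\le z^+).$$
The right side is a distribution function on $[0,z^+]$. Put
$$KU(z)=\frac e2\,e^{-z^+}\int_0^{z^+}U\,d\omega .$$
Then, for every nonincreasing $U\ge0$,
$$\int U(z(s))\,\pi_x(ds)\le\theta\,KU(z(x)).\tag{22}$$
The operator $K$ preserves nonincreasing functions. Indeed, $\theta KU(z)$ is the $d\omega$-average of $U$ over $[0,z^+]$, and $z^+$ increases with $z$.

By (12), $\Delta_{\infty,0}(x)=E_\infty(x)-xF(x)^2$. This is at most $|\sigma|F(x)^2$, since $E_\infty(x)\le(x-\sigma)F(x)^2$. By (5) and (11), it is also at most $C(1+x)e^{-ax}$ for $x\ge0$. As $a>3/4$ and $z\le x-\sigma$, it follows that $\Delta_{\infty,0}(x)\le CF(x)^2e^{-3z/4}$. Induction using (13) and (22) now gives
$$\Delta_{\infty,k}(x)\le C\theta^kF(x)^2\,K^ke_{3/4}(z(x)).$$
By (14) and $F^2\,dx\le dz$,
$$v_\infty-v_k\le C\theta^k\int_0^\infty K^ke_{3/4}(z)\,dz.\tag{23}$$
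It remains to show that this integral is $O(k^{-3/2})$.

### Step 3: a strict supersolution

Let
$$\xi(z)=\tfrac1{20}A(3A-1)_+,\qquad V=e_{1/2}+\xi .$$
We claim that
$$KV\le V-c\,e_1.\tag{24}$$

If $\xi(z)>0$, then $A>1/3$, so $z\le2(\log3-\frac23)<1$ by (21). In particular $e_{1/2}\le V\le2e_{1/2}$. By (20),
$$\int\xi\,d\omega=e\int\xi\,dz\le\frac e{10}\int_{1/3}^1(3A-1)(1-A)\,dA=\frac{2e}{135}.$$
Since $z^+\ge1$,
$$\int_0^{z^+}e_{1/2}\,d\omega=2e^{z^+/2}-(4\sqrt e-2e).$$
Now $4\sqrt e-2e-2e/135=1.118\ldots>1.11$. Using $z^+=z+2-A$ and then (21), we obtain
$$KV(z)\le e^{-z/2}e^{A/2}-0.555\,e^{A-1}e^{-z}\le e^{-z/2}\big(e^{A/2}-0.55A\big)-0.005\,e^{-1}e^{-z}.$$
For $0\le A\le1$, the power series gives
$$e^{A/2}\le1+\tfrac12A+(\sqrt e-\tfrac32)A^2\le1+\tfrac12A+0.15A^2 .$$
So $e^{A/2}-0.55A\le1+\xi$. Since $e^{-z/2}(1+\xi)\le V$, this proves (24).

### Step 4: the factor $k^{-3/2}$

Write $K=P+B$, where
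$$PU(z)=\frac{e^{-z}}{2e}\int_0^{z^+}e^yU(y)\,dy,$$
$$BU(z)=\frac{e^{-z}}{2e}\Big[(e^A-1)\int_0^{z^+}e^yU(y)\,dy+e^A\int_0^1(e-e^y)U(y)\,dy\Big].$$
Both are positive kernels, and $P\le Q$. Put $\ell(U)=\int_0^\infty e^{y/4}U(y)\,dy$. By (21), $e^A-1\le2e^{-z/2}$. Since $y\le z+2$ in the integrals, it follows that
$$BV\le Ce_1,\qquad BU\le C\,\ell(U)\,e_{3/4}\quad(U\ge0).\tag{25}$$

By (24) and the first bound in (25), there is $r\in(0,1)$ with $BV\le r(V-PV)$. Let $S=\sum_{j\ge0}P^j$. Telescoping gives $SBV\le rV$, and (17) gives $Se_{3/4}\le CV$. Since $\ell(V)<\infty$,
$$\ell\big((SB)^mSe_{3/4}\big)\le Cr^m\qquad(m\ge0).\tag{26}$$

For a string of nonnegative integers put
$$b(j_0,\dots,j_m)=\ell\big(P^{j_0}BP^{j_1}\cdots BP^{j_m}e_{3/4}\big),$$
and let $b=1$ on the empty string. These numbers have three properties.

1. By (26), the sum of $b$ over all strings of length $n$ is at most $Cr^n$.
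2. By (16), $b(j)\le C(j+1)^{-3/2}$.
3. Applying the second bound in (25) to the at most two factors $B$ adjacent to $P^{j_i}$ gives
$$b(j_0,\dots,j_m)\le C\,b(j_0,\dots,j_{i-1})\,b(j_i)\,b(j_{i+1},\dots,j_m).$$

Expanding $(P+B)^k$ shows that $\ell(K^ke_{3/4})$ is the sum of $b(j_0,\dots,j_m)$ over all strings with $\sum_i(j_i+1)=k+1$. Each such string has an index $i$ with $j_i+1\ge(k+1)/(m+1)$, and $j_i$ is determined by the other entries. Summing over $m$, $i$ and the other entries gives
$$\ell(K^ke_{3/4})\le C\sum_{m\ge0}(m+1)\,r^m\Big(\frac{m+1}{k+1}\Big)^{3/2}\le C(k+1)^{-3/2}.$$
By (4) and (23), for all $k\ge0$,
$$\gamma_{k+1}-(2k+1)\le\tfrac14(v_\infty-v_k)\le C\theta^k(k+1)^{-3/2}.$$
This completes the proof of Theorem 1. ∎

## 8. The auxiliary differential equation

Janson and Sorkin also bound $\Gamma_k$ by $\overline\Gamma_k=\frac12\int_0^\infty t\,(1-g_k(t)^2)\,dt$, where now
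$$g_0\equiv1,\qquad g_k(0)=0,\qquad g_k'=\tfrac12(g_{k-1}^2-g_k^2)\quad(k\ge1).$$
Their Conjecture 11.1 states that $\overline\Gamma_k\le k^2+O(1)$. A similar barrier argument proves it.

**Proposition 8.** For all $k\ge1$, $\ \overline\Gamma_k\le k^2+\pi^2/(3\log^22)$.

*Proof.* By induction, $0\le g_k\le1$. Let $Y_k(t)=\int_0^tg_k^2$. Then $2g_k=Y_{k-1}-Y_k$, so $Y_k(t)\ge t-2k$.

The logistic distribution function $\Lambda(x)=1/(1+2^{-x/2})$ has mean $0$ and variance $4\pi^2/(3\log^22)$. It satisfies $\Lambda(x+2)^2\le\Lambda(x)$. Put $U(x)=\int_{-\infty}^x\Lambda$, so that $U(x)\ge x_+$.

We claim that $Y_k(t)\le U(t-2k)$ for $t\ge0$. This holds for $k=0$. Suppose it holds for $k-1$. At any $t$ with $Y_k(t)>U(t-2k)$,
$$2g_k(t)\le U(t-2k+2)-U(t-2k)\le2\Lambda(t-2k+2),$$
and so $Y_k'(t)\le U'(t-2k)$. Thus $Y_k(t)-U(t-2k)$, which is negative at $t=0$, can never become positive. This proves the claim.

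The two bounds on $Y_k$ give $Y_k(t)-t+2k\to0$ as $t\to\infty$. Hence $\int_t^\infty(1-g_k^2)=Y_k(t)-t+2k$, and
$$\overline\Gamma_k=\frac12\int_0^\infty(Y_k(t)-t+2k)\,dt\le k^2+\frac12\int_{\mathbb R}(U(x)-x_+)\,dx=k^2+\frac{\pi^2}{3\log^22}.$$
The last step is the variance identity in (5), which holds for every centred law. ∎
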